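# Khinchin inequalities for type $\mathscr L$ random variables from Bernoulli's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Havrilla, Nayar and Tkocz proved a sharp comparison of all even moments for sub-Gaussian random variables whose moment generating function has only imaginary zeros. Their proof quotes Hadamard's factorisation theorem, Newton's inequalities and Walkup's theorem. We give a complete proof of about one page that quotes none of these. The main observation is that the inequality itself, read as a condition on Taylor coefficients, survives multiplication by $1+az^2$ for $a\ge 0$. This is one application of Bernoulli's inequality.

## 1. Introduction

Write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$, and let $G$ be a standard Gaussian random variable. We prove the main theorem of [HNT] in its full generality.

**Theorem 1** (Havrilla–Nayar–Tkocz). *Let $X$ be a real random variable such that $M(z)=\mathbb Ee^{zX}$ exists and satisfies $|M(z)|\le Ce^{C'|z|^2}$ for all $z\in\mathbb C$, with some constants $C,C'>0$. Suppose that all zeros of $M$ are purely imaginary. Then*

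$$
\|X\|_q\le\frac{\|G\|_q}{\|G\|_p}\,\|X\|_p\qquad\text{for all even integers }2\le p\le q. \tag{1}
$$

Such an $X$ is said to be of type $\mathscr L'$, and of type $\mathscr L$ if it is also symmetric. The choice $X=G$ shows that the constant is sharp.

### Previous results

For sums of independent random signs with real coefficients, the case $p=2$ goes back to Khinchin [K]. Newman [N1, N2] introduced type $\mathscr L$ and proved the case $p=2$ for that class. Nayar and Oleszkiewicz [NO] proved (1) for sums of independent *ultra sub-Gaussian* variables. These are the symmetric variables for which the sequence $\mathbb EX^{2k}/\mathbb EG^{2k}$ is log-concave, and they include random signs. The tool in [NO] is Walkup's theorem [W] that binomial convolution preserves log-concavity.

The proof of Theorem 1 in [HNT] has five steps.

- (a) Obtain $M(z)=e^{cz+bz^2}\prod_j(1+a_jz^2)$, with $c\in\mathbb R$, $b,a_j\ge0$ and $\sum a_j<\infty$, from Hadamard's theorem as in [N1, Proposition 2].
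- (b) Reduce to $c=0$ by adding a random sign.
- (c) Apply Newton's inequalities, in the limit of infinitely many variables, to get log-concavity for the normalised coefficients of the product.
- (d) Apply Walkup's theorem to include the factor $e^{bz^2}$.
- (e) Deduce (1) from log-concavity.

Classical results allow some shortening. One can absorb (d) into (c) by approximating the exponential by polynomials. Equivalently, one can quote the Turán inequalities for the Laguerre–Pólya class, which go back to [PS]. This is the shortest earlier route I know, and it still rests on Hadamard's theorem and Newton's inequalities.

More recent work treats Rademacher sums with $p=4$ and real $q\ge4$ [BMNO], and stability under the log-concavity hypothesis [CS]. See [TT] for a current overview.

### What is new

Theorem 1 is known, and the contribution here is its proof. The earlier arguments pass through log-concavity in order to have a property that is stable under products. We show that (1) already has the required stability.

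- **Steps (b)–(e) are replaced by Lemma 2,** a single use of Bernoulli's inequality. There is no log-concavity, no symmetric function theory and no separate treatment of the non-symmetric case. A reader who accepts (a) needs only this lemma.
- **Step (a) is replaced by Lemma 3,** which concerns finite products and is proved in full from the maximum principle. It needs no estimate on the number of zeros and no theory of canonical products.

Section 3, which is not needed for Theorem 1, applies the same idea to show that (1) is preserved by sums of independent symmetric variables. I have not found this statement in the literature.

Two ideas are borrowed. Lemma 2 is in the spirit of Ben-Ari and Conrad's derivation of Maclaurin's inequality from a generalised Bernoulli inequality [BC]. The convergence argument in Lemma 3 is the truncation device from Landau's proof of Hadamard's theorem (see [T, §8.24]), combined with the Borel–Carathéodory coefficient estimate.

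## 2. Proof of Theorem 1

For an entire function $f(z)=\sum_n f_nz^n$ with $f_0=1$, put $r_k(f)=k!\,f_{2k}$. Call $f$ **good** if all the numbers $r_k=r_k(f)$ are nonnegative and

$$
r_1\ \ge\ r_2^{1/2}\ \ge\ r_3^{1/3}\ \ge\ \cdots .
$$

A locally uniform limit of good functions is good, because the Taylor coefficients converge.

We have $M(z)=\sum_n\mathbb EX^n\,z^n/n!$ and $\mathbb EG^{2k}=(2k)!/(2^kk!)$, so

$$
r_k(M)^{1/k}=\frac12\left(\frac{\|X\|_{2k}}{\|G\|_{2k}}\right)^2. \tag{2}
$$

Thus (1) says exactly that $M$ is good.

**Lemma 2.** *If $f$ is good and $a\ge0$, then $(1+az^2)f$ and $e^{az^2}f$ are good.*

*Proof.* Let $r_k=r_k(f)$ and $s_k=r_k\big((1+az^2)f\big)$. Then

$$
s_k=r_k+ka\,r_{k-1}\ge 0\qquad(k\ge1).
$$

Fix $k\ge1$ and put $\lambda=r_k^{1/k}$. We must show that $s_{k+1}\le s_k^{(k+1)/k}$. If $\lambda=0$, then $r_k=r_{k+1}=0$, so $s_{k+1}=0$. Otherwise put $u=a/\lambda$. Since $f$ is good, $r_{k-1}\ge\lambda^{k-1}$ and $r_{k+1}\le\lambda^{k+1}$. Therefore

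$$
s_k\ge\lambda^k(1+ku),\qquad s_{k+1}\le\lambda^{k+1}\big(1+(k+1)u\big).
$$

The claim follows from Bernoulli's inequality $1+(k+1)u\le(1+ku)^{(k+1)/k}$.

By iteration $(1+az^2/n)^nf$ is good for every $n$. Hence so is its limit $e^{az^2}f$. ∎

**Lemma 3.** *Under the hypotheses of Theorem 1, $M$ is a locally uniform limit of finite products $e^{cz}\,e^{bz^2}\prod_j(1+a_jz^2)$ with $c\in\mathbb R$ and $b,a_j\ge0$.*

*Proof.* Let $c=\mathbb EX$ and $\sigma^2=\operatorname{Var}X$, so that $\log M(z)=cz+\sigma^2z^2/2+O(z^3)$ near $0$. Since $M$ is positive on $\mathbb R$, its zeros, if any, come in conjugate pairs $\pm iy_j$ with $y_j>0$. We list them with multiplicity. For $R\ge1$ only finitely many $y_j$ are at most $R$, and we define

$$
P_R(z)=\prod_{y_j\le R}\Big(1+\frac{z^2}{y_j^2}\Big),\qquad
b_R=\frac{\sigma^2}2-\sum_{y_j\le R}\frac1{y_j^2},\qquad
M_R(z)=e^{cz+b_Rz^2}P_R(z).
$$

We show that $M_R\to M$ as $R\to\infty$, and that $b_R\ge0$.

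*Convergence.* The function $M/P_R$ is entire and has no zeros in $|z|\le R$. On a slightly larger disc it therefore equals $e^{g}$ with $g$ holomorphic and $g(0)=0$. By the choice of $b_R$,

$$
g(z)=cz+b_Rz^2+\sum_{n\ge3}g_nz^n .
$$

On the circle $|z|=2R$ every factor of $P_R$ has modulus at least $3$, so $|M/P_R|\le|M|$ there. By the maximum principle, $\operatorname{Re}g\le KR^2$ on $|z|\le R$, where $K=|\log C|+4C'$. Hence

$$
h(\theta)=KR^2-\operatorname{Re}g(Re^{i\theta})
$$

is nonnegative. Its mean is $KR^2$, and for $n\ge3$ its $n$-th Fourier coefficient is $-g_nR^n/2$. The Fourier coefficients of a nonnegative function are bounded in modulus by its mean, so $|g_n|\le2KR^{2-n}$. For $|z|\le R/2$ this gives

$$
M_R(z)=M(z)\exp\Big(-\sum_{n\ge3}g_nz^n\Big),\qquad
\Big|\sum_{n\ge3}g_nz^n\Big|\le\frac{4K|z|^3}{R}.
$$

Thus $M_R\to M$ locally uniformly.

*The sign of $b_R$.* Let $x$ be real. Increasing $R$ multiplies the positive number $M_R(x)$ by factors $(1+x^2/y_j^2)e^{-x^2/y_j^2}\le1$. So $M_R(x)\ge M(x)$, and $M(x)\ge e^{cx}$ by Jensen's inequality. That is, $e^{b_Rx^2}P_R(x)\ge1$ for all real $x$. Since $P_R$ is a polynomial, this forces $b_R\ge0$. ∎

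*Proof of Theorem 1.* Formula (2) for the constant random variable $c$ gives $r_k(e^{cz})^{1/k}=c^2/(2\|G\|_{2k}^2)$. This is nonincreasing in $k$, so $e^{cz}$ is good. By Lemma 2, every product in Lemma 3 is good. Hence their limit $M$ is good, which is (1). ∎

**Remark.** The corollaries in [HNT] on Hilbert space coefficients and on ferromagnetic spins are deduced there from the statement of Theorem 1, so they follow as before. The proof in [HNT] also yields log-concavity of $(r_k(M))$ as a by-product. That is a separate statement, which we neither use nor reprove.

## 3. A complement: the inequality passes to independent sums

Log-concavity can also be removed from the Khinchin inequality of [NO] for real random variables. For this we quote the Loomis–Whitney inequality [LW]: for a bounded open set $A\subset\mathbb R^{k+1}$,

$$
|A|^k\le\prod_{i=1}^{k+1}|\pi_iA|,
$$

where $\pi_i$ deletes the $i$-th coordinate and $|\cdot|$ is Lebesgue measure in the appropriate dimension.

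**Proposition 4.** *Let $X$ and $Y$ be independent real random variables with all moments finite, and let $Y$ be symmetric. If $X$ and $Y$ both satisfy (1), then so does $X+Y$.*

*Proof.* Write $r_k(X)=k!\,\mathbb EX^{2k}/(2k)!$. By the computation in (2), the sequences $u_j=r_j(X)^{1/j}$ and $v_j=r_j(Y)^{1/j}$, $j\ge1$, are nonincreasing. The odd moments of $Y$ vanish, so

$$
r_k(X+Y)=\sum_{j=0}^k\binom kj r_j(X)\,r_{k-j}(Y).
$$

Let $A_k\subset\mathbb R^k$ be the set of points which, for some $0\le j\le k$, have $j$ coordinates in $(0,u_j)$ and the other $k-j$ in $(-v_{k-j},0)$. A condition on zero coordinates is vacuous. The set $A_k$ is a disjoint union of boxes, one (possibly empty) in each orthant, so $|A_k|=r_k(X+Y)$.

Since $(u_j)$ and $(v_j)$ are nonincreasing, deleting any coordinate of a point of $A_{k+1}$ gives a point of $A_k$. The Loomis–Whitney inequality yields $|A_{k+1}|^k\le|A_k|^{k+1}$ for every $k\ge1$. This is (1) for $X+Y$. ∎

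Consequently, for independent symmetric $X_1,\dots,X_n$ with finite moments, all linear combinations $\sum a_iX_i$ satisfy (1) if and only if each $X_i$ does. A random sign satisfies (1) trivially. So this proves (1) for Rademacher sums without Walkup's theorem or complex analysis.

The hypothesis is strictly weaker than ultra sub-Gaussianity. Let $X$ be symmetric, with $X^2=2$ with probability $1/513$ and $X^2=1$ otherwise, and write $r_k=r_k(X)$. From $1\le X^2\le2$ we get $r_k\ge(2k)^{-k}$ and

$$
r_{k+1}\le \frac{r_k}{2k+1}\le r_k^{1+1/k},
$$

so $X$ satisfies (1). On the other hand $\mathbb EX^{2k}=(512+2^k)/513$, which gives

$$
\frac{r_8\,r_{10}}{r_9^2}=\frac98\cdot\frac{17}{19}=\frac{153}{152}>1 .
$$

So $(r_k)$ is not log-concave, and $X$ is not ultra sub-Gaussian.
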